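\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem*{Que*}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Zagier Duality and Denominators]{Zagier Duality over the Integers and Denominators of Reduced Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

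\begin{abstract}
We extend Zhang's Zagier duality for weakly holomorphic modular forms with $\epsilon$-condition to coefficient fields of every characteristic, and show that the denominators of the two canonical bases form dual finite groups. For almost all levels $N$, in every weight and for every sign vector, these groups have $2$-rank at least $N^{1/2-o(1)}$. We then settle Zhang's integrality question at every level that is not a prime power: all reduced modular forms of such a level are integral if and only if $N=12$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $\chi$ be a primitive quadratic Dirichlet character of conductor $N>1$, and let $k\in\Z$ satisfy $\chi(-1)=(-1)^k$. Each sign vector $\epsilon$ determines a space $A^\epsilon(N,k,\chi)$ of weakly holomorphic modular forms. Bruinier and Bundschuh \cite{BB} for prime $N$, and Zhang \cite{Z1} in general, identified it with a space of vector-valued forms for a Weil representation. It has a canonical basis of \emph{reduced modular forms} $f_m=\sum_na_m(n)q^n$ with leading term $q^m/s(m)$, where $s(n)=2^{\omega((n,N))}$. Let $f_d'=\sum_nb_d(n)q^n$ be the reduced forms of weight $2-k$ for the dual sign vector. The main theorem of \cite{Z1} (Theorem 5.7 there) says that
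\[a_m(-d)=-b_d(-m)\]
when $8\nmid N$ and $k\leq0$. The two bases are said to form a \emph{grid}.

Identities of this kind go back to Zagier \cite{Za}. The levels $5,13,17$ were treated by Rouse \cite{Ro} and Choi \cite{Ch}, and level one by Duke and Jenkins \cite{DJ}. Zhang removed the hypothesis $8\nmid N$ in \cite{Z2}. Griffin, Jenkins and Molnar \cite{GJM} proved duality for all groups commensurable with $\SL_2(\Z)$, and noted that their method adapts to vector-valued forms. These are theorems in characteristic zero.

Much less is known about the arithmetic of the grids. Motivated by root multiplicities of Kac-Moody superalgebras, Zhang asked in \cite[Section 6]{Z1} whether $s(n)a_m(n)$ is always an integer. The companion property $s(m)a_m(n)\in\Z$ is assumed in the divisibility theorems of \cite{Z2}, and its half-integral weight analogue in those of \cite{CKKL}. The only exceptions reported in \cite{Z2} are in weight $0$, such as the half-integral constant terms computed by Mayer at level $17$. By duality, that example also gives a negative answer at level $17$ in weight $2$.

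Our first result is that Zagier duality holds over every field, including those whose characteristic divides $6N$, for all $N$ and $k$ (Theorem \ref{duality}). The integral forms have finite index in the group generated by the reduced forms, and the quotients $\cT$ and $\cT^*$ on the two sides of the grid are Pontryagin dual. Zhang's question asks whether $\cT=0$.

Our second result is that $\cT$ is usually large. For any $\alpha<1/2$ and all $N$ outside a set of density zero, the $2$-rank of $\cT$ is at least $N^\alpha$ for \emph{every} weight and \emph{every} sign vector (Theorem \ref{almostall}). At these levels, both integrality properties above fail in every space.

Our third result has no exceptional set. If $N$ is not a prime power, then all grids for $\chi$ are integral if and only if $N=12$ (Theorem \ref{classification}). Integrality also fails at each prime level $N\equiv1\bmod 8$. We do not classify the remaining prime power levels, so we do not prove that only finitely many levels are integral.

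The source of the denominators is that, modulo $2$, forms of lower level occur in our spaces although $\chi$ is primitive. Non-liftable weight one forms were first found by Mestre (see also Wiese \cite{Wi}), and Calegari \cite{Ca} produces them by raising the level. We also use the action of the automorphisms of the supersingular elliptic curve, which is familiar from Carayol's lemma and is studied in \cite{KZB}.

Section 1 fixes notation, and Section 2 proves the duality. Section 3 describes reduction modulo $2$. The lower bound for $\cT$ is proved in Section 4, and the classification in Section 5.

\section{Preliminaries}

\noindent
We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$, and let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The symbols $\eta,\Delta,E_2,E_4,E_6,j$ have their usual meaning, and $\partial=q\,d/dq$. The \emph{order} of a series is its least exponent. We write $\chi=\prod_{p\mid N}\chi_p$, and $N_2$ is the $2$-part of $N$.

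Given $\epsilon=(\epsilon_p)_{p\mid N}$ with $\epsilon_p=\pm1$, put $\epsilon_p^*=\chi_p(-1)\epsilon_p$ and
\[\cI=\{n\in\Z:\chi_p(n)\neq-\epsilon_p\text{ for all }p\mid N\}.\]
The space $A=A^\epsilon(N,k,\chi)$ consists of the weakly holomorphic forms of weight $k$ and character $\chi$ on $\Gamma_0(N)$ whose exponents lie in $\cI$. The exponents of $A^*=A^{\epsilon^*}(N,2-k,\chi)$ lie in $-\cI$. Both spaces are spanned by forms with integer coefficients, as one sees by multiplying by powers of $\Delta$. For $f=\sum a(n)q^n\in A$ we put $c_f(n)=s(n)a(n)$.

For a discriminant form $(D,Q)$ of even signature $r$, the Weil representation is given by
\[\rho_D(T)e_\gamma=e(Q(\gamma))e_\gamma,\qquad\rho_D(S)e_\gamma=\frac{i^{-r/2}}{\sqrt{|D|}}\sum_\beta e(-(\beta,\gamma))e_\beta.\]
It factors through $\SL_2(\Z/n)$, where $n$ is the level of $D$. A vector-valued form $F$ has \emph{type} $\rho$ if $F|g=\rho(g)F$. A vector $v$ is \emph{even} if $v_{-\gamma}=v_\gamma$. When an odd modulus $M$ is understood, $\rho_a$ denotes the Weil representation of $(\Z/M,ax^2/M)$. For $t=\pm1$ we put $C_t=(\Z/2,tx^2/4)$.

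\begin{Thm}[{\cite[Theorem 3.3, Remark 4.2]{Z1}, \cite[Section 1]{Z2}}]\label{iso}
The pairs $(\chi,\epsilon)$ correspond to the discriminant forms $D$ of order $N$ whose odd part is cyclic and whose $2$-part $D_2$ is $0$, $C_t\oplus C_t$, or $C_t\oplus(\Z/4,t'y^2/8)$ with $t'$ odd. We have $n\in\cI$ if and only if $n/N\in Q(D)$, and
\[f\longmapsto F,\qquad F_\gamma=\sum_{n/N\equiv Q(\gamma)\bmod 1}c_f(n)q^{n/N},\]
is an isomorphism from $A$ onto the $\Aut(D)$-invariant weakly holomorphic forms of weight $k$ and type $\rho_D$.
\end{Thm}

We pass between $f$ and $F$ without comment. For $g=\sum b(n)q^n\in A^*$ put $\langle f,g\rangle=\sum_nc_f(n)b(-n)$. This is a multiple of the constant term of a level one form of weight $2$, so it vanishes. Borcherds's obstruction theorem is the converse. After multiplication by a power of $\Delta(N\tau)$ it reads as follows.

\begin{Thm}[{\cite[Theorem 3.1]{Bo}, \cite[Proposition 4.1]{Z1}}]\label{obstruction}
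Let $r\in\Z$. Finitely supported numbers $c(n)$, with $n\in\cI$ and $n\leq rN$, are the $c_f(n)$ of some $f\in A$ if and only if $\sum c(n)b(-n)=0$ for all $\sum b(n)q^n\in A^*$ of order at least $-rN$.
\end{Thm}

We need three facts involving $\eta$.

\begin{Lem}\label{SS}
Suppose $f\in A$ has order at least $(2k-1)N/24$. If $c_f(n)\neq0$, then $24n-(2k-1)N=tx^2$ for some integer $x$ and some $t\mid6$.
\end{Lem}
\begin{proof}
The form $F\eta^{1-2k}$ is holomorphic at $\infty$. Hence $f(24\tau)\eta(24N\tau)^{1-2k}$ is a holomorphic form of weight $1/2$ on $\Gamma_0(576N)$. Its character $\psi$ is unramified outside $6$, because at a prime $p\geq5$ dividing $N$ each factor contributes $\chi_p$. By the Serre-Stark theorem \cite{SS}, it is a combination of series $\sum\phi(x)q^{tx^2}$ with $\mathrm{cond}(\phi)^2t\mid144N$ and $\psi=\phi\leg{4t}{\cdot}$. No prime $p\geq5$ divides $\mathrm{cond}(\phi)$, so none divides $t$.
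\end{proof}

\begin{Lem}\label{H}
Let $M>1$ be prime to $6$ and let $24u\equiv1\bmod M$. Put
\[\Theta_x=\sum_{n\equiv x\bmod M}\leg{12}{n}q^{n^2/24M},\qquad H=\eta^{-M}\Theta.\]
Then $H$ is even, of weight $(1-M)/2$ and type $\rho_u$. Its coefficients are integers, and those of $H_0$ are even.
\end{Lem}
\begin{proof}
The exponents of $H_x$ are congruent to $ux^2/M$ modulo $1$. Poisson summation gives
\[H_x|S=i^{(M-1)/2}\leg{12}{M}M^{-1/2}\sum_ye(2uxy/M)H_y,\]
and the constant equals $M^{-1}\sum_ye(-uy^2/M)$, as required. The other assertions follow from the symmetry $n\mapsto-n$.
\end{proof}

Finally, a two-dimensional representation satisfies $\rho^*\cong\rho\otimes\det\rho^{-1}$, and a character of the metaplectic group is determined by its value at $T$. So if $C_t$ is an orthogonal summand of $D$, the operation
\begin{equation}\label{twist2}
(F_0,F_1)\longmapsto\eta^{-6t}(F_1,-F_0)
\end{equation}
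on the corresponding index is a bijection onto forms of weight $k-3t$, with $C_t$ replaced by $C_{-t}$. Similarly, for forms that are even in a summand $(\Z/3,tx^2/3)$ with $t=\pm1$, the operation
\begin{equation}\label{twist3}
(F_0,F_1)\longmapsto\eta^{-8t}(2F_1,-F_0)
\end{equation}
is a bijection that replaces $t$ by $-t$.

\section{Zagier Duality}

\noindent
In this section, we prove the duality over $\Z$ and over all fields. Let $\Omega$ and $\Omega^*$ be the sets of orders of nonzero forms in $A$ and $A^*$. Both are bounded above. For $m\in\Omega$, the reduced form $f_m$ is characterized by $c_{f_m}(n)=\delta_{m,n}$ for $n\in\Omega$. The forms $f_d'$, $d\in\Omega^*$, are defined in the same way. All have rational coefficients.

\begin{Def}
Let $\Lambda$ be the group of $f\in A$ with all $c_f(n)\in\Z$, and let $\Lambda^*=A^*\cap\Z(\!(q)\!)$. Put
\[\Gamma=\bigoplus_{m\in\Omega}\Z f_m,\quad\Gamma^*=\bigoplus_{d\in\Omega^*}\Z s(d)f_d',\quad\cT=\Gamma/\Lambda,\quad\cT^*=\Gamma^*/\Lambda^*.\]
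The grid for $(\chi,k,\epsilon)$ is \emph{integral} if $\cT=0$. A form $f\in\Lambda$ of order $m$ is \emph{monic} if $c_f(m)=\pm1$.

For a field $\Bbbk$, let $\Lambda_\Bbbk\subset\Bbbk(\!(q)\!)$ be the span of the series $\sum c_f(n)q^n$ with $f\in\Lambda$, and let $\Lambda^*_\Bbbk$ be the span of $\Lambda^*$. Their sets of orders are $\Omega_\Bbbk$ and $\Omega_\Bbbk^*$.
\end{Def}

The two lattices are saturated in $\Z(\!(q)\!)$, so $\Lambda_\Bbbk=\Lambda\otimes\Bbbk$ and $\Lambda^*_\Bbbk=\Lambda^*\otimes\Bbbk$. For $m\in\Omega$, let $\delta_m$ be the least positive value of $c_f(m)$ on the forms $f\in\Lambda$ of order $m$. Forms attaining these values make up a triangular basis of $\Lambda$, so
\begin{equation}\label{index}
|\cT|=\prod_{m\in\Omega}\delta_m.
\end{equation}
Thus the grid is integral if and only if each $m\in\Omega$ is the order of a monic form.

The following lemma is essentially \cite[Lemmas 5.4, 5.5]{Z1}.

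\begin{Lem}\label{complement}
The set $\cI$ is the disjoint union of $\Omega$ and $-\Omega^*$.
\end{Lem}
\begin{proof}
The two sets are disjoint because $\langle A,A^*\rangle=0$. Let $m\in\cI$ with $-m\notin\Omega^*$, and choose $rN\geq m$. On the forms in $A^*$ of order at least $-rN$, the functional $b(-m)$ vanishes whenever all $b(-n)$ with $m<n\leq rN$ do. So it is a linear combination of them, and Theorem \ref{obstruction} gives a form of order $m$.
\end{proof}

\begin{Lem}\label{monic}
Every sufficiently negative $m\in\cI$ is the order of a monic form.
\end{Lem}
\begin{proof}
We may multiply $F$ by $E_4^aE_6^b\Delta^c$ with $a,b\geq0$ and $c\in\Z$. It is therefore enough to find, for each class of $\cI$ modulo $N$, one monic form of some weight with order in that class. Algebraic integer coefficients suffice, since we can take the coordinate along $1$ in an integral basis containing $1$. By forming tensor products over the $p$-parts of $D$, we may assume that $N$ is a power of a prime $p$.

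Let $\theta=1+\cdots$ be the sum of the components of the theta series of a positive definite even lattice with discriminant form $D$. Put $U=\Delta(\tau/N)/\Delta(\tau)$ and $\mathbf 1=\sum e_\gamma$. As $\mathbf 1$ is an eigenvector of $\Gamma^0(N)$, the sum
\[F=\frac1N\sum_{g\in\Gamma^0(N)\backslash\SL_2(\Z)}\bigl((\theta U^r)|g\bigr)\,\rho_D(g)^{-1}\mathbf 1\]
is a well-defined invariant form of type $\rho_D$. The cosets of the $T^b$ contribute to $F_\gamma$ exactly the terms of $\theta U^r=q^{r(1-N)/N}+\cdots$ with exponent congruent to $Q(\gamma)$.

For any other coset, the greatest common divisor $w$ of $N$ and the upper left entry of $g$ is divisible by $p$. The series $U|g$ has order $w^2/N-1>1/N-1$, and its coefficients are $w^{12}$ times algebraic integers. The other factors have as denominators powers of $p$ independent of $r$. So for large $r\in\cI$, the form $F$ has algebraic integer coefficients and leading term $q^{r(1-N)/N}$.
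\end{proof}

\begin{Thm}\label{duality}
Let $\chi$, $k$ and $\epsilon$ be arbitrary.

(1) The groups $\cT$ and $\cT^*$ are finite, and $(f_m,s(d)f_d')\mapsto s(d)a_m(-d)$ induces a perfect pairing $\cT\times\cT^*\to\Q/\Z$.

(2) For every field $\Bbbk$, the set $\cI$ is the disjoint union of $\Omega_\Bbbk$ and $-\Omega_\Bbbk^*$. The spaces $\Lambda_\Bbbk$ and $\Lambda^*_\Bbbk$ have unique bases
\[q^m+\sum_{n\notin\Omega_\Bbbk}c_m(n)q^n\quad(m\in\Omega_\Bbbk),\qquad q^d+\sum_{n\notin\Omega^*_\Bbbk}c^*_d(n)q^n\quad(d\in\Omega^*_\Bbbk),\]
and these satisfy $c_m(-d)=-c_d^*(-m)$. A Laurent series with exponents in $-\cI$ lies in $\Lambda_\Bbbk^*$ if and only if it is orthogonal to $\Lambda_\Bbbk$.

(3) A prime $\ell$ divides $|\cT|$ if and only if $\Omega_{\F_\ell}\neq\Omega$.
\end{Thm}
\begin{proof}
By Lemma \ref{complement}, only the terms $n=m$ and $n=-d$ can contribute to $\langle f_m,f_d'\rangle=0$. This gives the known identity $a_m(-d)=-b_d(-m)$. By that identity and Lemma \ref{complement}, the pairing $\Gamma\times\Gamma^*\to\Q/\Z$ in (1) has left kernel $\Lambda$ and right kernel $\Lambda^*$. The group $\cT$ is finite by \eqref{index} and Lemma \ref{monic}, and (1) follows.

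Since $\cT^*$ is finite, all but finitely many members of a triangular basis of $\Lambda^*$ have leading coefficient $1$. Let $B$ be large. Then $\Lambda$ is the direct sum of its subgroup of forms of order at least $-B$ and the span of monic forms, one for each $m\in\cI$ below $-B$. Hence $\Omega_\Bbbk$ and $\Omega$ agree below $-B$ and have the same finite number of other elements. The same holds for $\Omega_\Bbbk^*$ and $\Omega^*$. Enlarge $B$ so that it bounds all four sets above. The sets $\Omega_\Bbbk$ and $-\Omega_\Bbbk^*$ are disjoint by orthogonality, and counting in $[-B,B]$ shows that their union is $\cI$.

Row reduction now gives the bases, and their orthogonality is the stated identity. Given a series orthogonal to $\Lambda_\Bbbk$, subtract an element of $\Lambda_\Bbbk^*$ so that no exponent lies in $\Omega_\Bbbk^*$. A nonzero remainder would have order in $-\Omega_\Bbbk$, contradicting orthogonality. This proves (2).

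If $\ell$ divides no $\delta_m$, the triangular basis shows that $\Omega_{\F_\ell}=\Omega$. Conversely, assume this equality and let $m\in\Omega$. The forms in $\Lambda$ of order at least $m$ reduce to a space of dimension $|\Omega\cap[m,\infty)|$. Its set of orders must then be all of $\Omega\cap[m,\infty)$, so $\ell\nmid\delta_m$.
\end{proof}

For $\Bbbk=\Q$, part (2) is the duality of \cite{Z1,Z2}.

\begin{Cor}\label{period}
The number $|\cT|$ depends on $k$ only modulo $12$. In particular, one positive integer clears the denominators of all reduced forms of level $N$, in all weights.
\end{Cor}
\begin{proof}
Multiplication by $\Delta(N\tau)$ shifts $\Omega$ by $N$ and preserves the factors in \eqref{index}.
\end{proof}

\begin{Lem}\label{rank}
Let $\mathcal Y\subset\Lambda^*_{\F_2}$ be a space of series of order at least $n_0$. Suppose no nonzero element of $\mathcal Y$ is the reduction of a form in $\Lambda^*$ of order at least $n_0$. Then $\cT$ has $2$-rank at least $\dim\mathcal Y$.
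\end{Lem}
\begin{proof}
Let $\Lambda_0^*\subset\Gamma_0^*$ be the subgroups of $\Lambda^*$ and $\Gamma^*$ consisting of the forms of order at least $n_0$. They have the same finite rank. The map $\Lambda^*/2\Lambda^*\to\Gamma^*/2\Gamma^*$ reads off the coefficients indexed by $\Omega^*$, so it sends $\mathcal Y\oplus\Lambda_0^*/2\Lambda_0^*$ into $\Gamma_0^*/2\Gamma_0^*$. Its kernel, which is isomorphic to $\cT^*[2]$, thus has dimension at least $\dim\mathcal Y$.
\end{proof}

\section{Reduction Modulo 2}

\noindent
Fix a valuation ring $\cO\subset\overline\Q$ above $2$, with residue field $\F=\overline\F_2$. A bar over a form or a representation denotes reduction. We use the following standard facts \cite{Ig,Ka,KM}.

For odd $n\geq3$, the curve $X(n)$ has good reduction. The function field of the reduction embeds in its completion $\F(\!(q^{1/n})\!)$, and $\SL_2(\Z/n)/\pm1$ acts faithfully with quotient the $j$-line. The supersingular points are those above $j=0$. Each corresponds to the curve $E:y^2+y=x^3$ with a basis of $E[n]$, and its stabilizer is $\Aut(E)/\pm1\cong A_4$. The maps $X(nn')\to X(n)$ are \'etale away from the cusps.

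The Hasse invariant has weight $1$, expansion $1$, and simple zeros at the supersingular points. So the weakly holomorphic Katz forms of weight $\kappa$ and odd level are identified with the space $\cF_\kappa$ of functions on these curves that have order at least $-\kappa$ at the supersingular points and are regular at all other non-cuspidal points. If a weakly holomorphic form of weight $\kappa$ on $\Gamma(n)$ has coefficients in $\cO$, then so do its translates under $\SL_2(\Z)$. Its reduction lies in $\cF_\kappa$, and reduction commutes with translation.

The invariant differential $dq/q$ has double zeros at the supersingular points and is regular away from the cusps. The invariant elements of $\cF_2$ are the polynomials in $j$. In particular, an invariant element $1+O(q)$ of $\cF_2$ equals $1$.

\begin{Lem}\label{local}
Let $z\in X(n)$ be supersingular, with uniformizer $t$, and let $V=\{1,g_1,g_2,g_3\}$ be the four-group in its stabilizer.

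(1) There are $x_1,x_2,x_3\in\F$ with sum $0$ such that, if $h-r/t$ is regular at $z$ with $r\in\F$, then $h+h|g_i$ is regular at $z$ with value $rx_i$.

(2) If $h$ has at most a double pole at $z$, then $\sum_{g\in V}h|g$ vanishes at $z$.
\end{Lem}
\begin{proof}
An involution in characteristic $2$ acts trivially on the cotangent space. So $t^{-1}+t^{-1}|g_i$ is regular, and its value $x_i$ is additive in $g_i$. This gives (1). Squaring shows that $t^{-2}+t^{-2}|g_1$ is regular. In (2), $h+h|g_1$ is therefore regular, and we apply (1) to it with $i=2$.
\end{proof}

\begin{Lem}\label{residue}
Let $\ell\equiv3\bmod4$ be prime, and let $P\in\cF_2$ be invariant under $\Gamma_0(\ell)$. Then $P+P|S$ has constant term $0$.
\end{Lem}
\begin{proof}
An automorphism of $E$ of order $4$ has no eigenvector in $E[\ell]$. Hence $X(n)\to X_0(\ell)$ is tamely ramified for odd multiples $n$ of $\ell$. So $P\,dq/q$ descends to a differential on $X_0(\ell)$ that is regular away from the two cusps. Both cusps have odd width, and the residue theorem applies.
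\end{proof}

Put $\nu=1$ if $N$ is odd, $\nu=N_2/2$ if $N$ is even, and
\[\kappa=\nu(k-1)+1.\]
For an odd divisor $M>1$ of $N$, put $R=N/\nu M$. Identify the $M$-part $D_M$ of $D$ with $\Z/M$, and define $a$ by $\nu Q(x)=ax^2/M$.

\begin{Prop}\label{reduction}
For $f\in\Lambda$, the series
\[\Psi_x=\sum_{n\equiv ax^2\bmod M}c_f(Rn)q^{n/M}\bmod2\qquad(x\in\Z/M)\]
lie in $\cF_\kappa$ and form an even vector of type $\bar\rho_a$. The component $\Psi_0$ is invariant.
\end{Prop}
\begin{proof}
Suppose the proposition holds for the odd part of $N$, and restrict the vector to the components in $D_M$. In the formula for $\Psi_x|S$, the terms indexed by $y+\beta$ and $y-\beta$ cancel whenever $y\in D_M$ and $\beta\neq0$ is orthogonal to $D_M$. The constants in the Weil representations reduce to $1$. So the restriction has type $\bar\rho_a$, and likewise $\Psi_0$ is invariant. We may thus assume that $M$ is the odd part of $N$. If $N$ is odd, there is nothing more to prove.

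Let $N$ be even, so that $D_2=\Z/2\oplus\Z/\nu$. The elements $(x,y)$ fixed by $\Aut(D_2)$ are those with $x=y$ if $\nu=2$, and those with $y$ even if $\nu=4$. The form $Q$ maps them bijectively onto $\frac1\nu\Z/\Z$. On the invariant vectors of $\mathbb C[D_2]$, define
\[\lambda_b(v)=\sum_{(x,y)\text{ fixed}}\pm e(bQ(x,y))v_{x,y},\qquad\lambda_x'(v)=\sqrt{N_2}\,v_{x,1},\]
for $b\bmod\nu$ and $0\leq x<\nu/2$. The sign is $+$ exactly when $y=0$. The formulas for $\rho_{D_2}$ show the following, up to eighth roots of unity. The matrix $T$ sends $\lambda_b$ to $\lambda_{b+1}$ and fixes $\lambda_x'$. The matrix $S$ exchanges $\lambda_{2x}$ with $\lambda_x'$, and $\lambda_b$ with $\lambda_{-b}$ for odd $b$.

We now use a variant of Serre's trace argument \cite{Se}. Attach the theta constant $\theta_4=\sum(-1)^nq^{n^2/2}$ to $\lambda_b$ for even $b$, $\theta_3=\sum q^{n^2/2}$ to $\lambda_b$ for odd $b$, and $\theta_2=\sum q^{(n+1/2)^2/2}$ to $\lambda_x'$. This assignment $\lambda\mapsto\theta_\lambda$ is compatible with $S$ and $T$. Let $n$ be a large power of $2$, and put $r=\frac n2\log_2N_2-8$. For $\gamma\in D_M$, the functions
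\[\lambda(F_{\cdot,\gamma})^n\,\theta_\lambda^{-r}\]
are permuted by $\Gamma(M)$. Those belonging to the $\lambda_x'$ are divisible by $2^8$, and the other $\nu$ all reduce to $\lambda_0(F_{\cdot,\gamma})^n$. Also $\lambda_0(F_{\cdot,\gamma})^\nu\equiv\Psi_\gamma$. So the $\nu$-th elementary symmetric function $\Sigma_\gamma$ of all these functions reduces to $\Psi_\gamma^n$. It is a form on $\Gamma(M)$ of weight $\nu(nk-r/2)=n\kappa+4\nu$.

A function on $X(M)$ that is a square in $\F(\!(q^{1/M})\!)$ has zero differential, so it is a square in the function field. Hence $\Psi_\gamma$ is a function on $X(M)$. Taking $n>4\nu$ gives $\Psi_\gamma\in\cF_\kappa$.

For $g\in\Gamma(N_2)$, the form $\Sigma_\gamma|g$ is obtained by replacing $F$ with $\rho_{D_M}(g)F$. Reducing and taking $n$-th roots, we get $\Psi_\gamma|g=\sum_\beta\bar\rho_{D_M}(g)_{\gamma\beta}^\nu\Psi_\beta$. Raising the entries of $\bar\rho_{D_M}$ to the power $\nu$ gives $\bar\rho_a$, and $\Gamma(N_2)$ maps onto $\SL_2(\Z/M)$.
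\end{proof}

\section{Denominators at Almost All Levels}

\noindent
In this section, we prove the following lower bound.

\begin{Thm}\label{almostall}
Let $\alpha<1/2$. For all conductors $N$ outside a set of density zero, and for all $\chi$, $k$ and $\epsilon$ of level $N$, the $2$-rank of $\cT$ is at least $N^\alpha$. In particular, at least $N^\alpha$ reduced forms in $A^\epsilon(N,k,\chi)$ do not lie in $\Lambda$.
\end{Thm}

We construct elements of $\Lambda^*_{\F_2}$ from binary theta series of lower level, and then apply Lemma \ref{rank}. Let $M>1$ be a divisor of $N$ prime to $6$, with $R$, $\kappa$ and $a$ as in Proposition \ref{reduction}. Write
\[G=\eta(12\tau)\eta(12M\tau)=\sum_{x,y>0}\leg{12}{xy}q^{(x^2+My^2)/2}=\sum_n\beta(n)q^n,\]
and put $G_\ell=\sum_n(\beta(\ell n)+\beta(n/\ell))q^n$. Call a prime $\ell\nmid6N$ \emph{admissible} if
\begin{equation}\label{admissible}
\ell\equiv3\bmod4,\qquad\ell(M+1)\equiv2(\kappa-1)\bmod24,
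\end{equation}
and $-24a\ell$ is a square modulo $M$.

\begin{Prop}\label{old}
If $\ell$ is admissible, then
\[h_\ell=\eta(N\tau)^{2-2k}G_\ell(R\tau/12)\bmod2\]
belongs to $\Lambda^*_{\F_2}$.
\end{Prop}
\begin{proof}
Let $u$, $\Theta$ and $H$ be as in Lemma \ref{H}. After changing the generator of $D_M$, we have $a=-u\ell$. Modulo $2$,
\[h_\ell(\tau/RM)=\eta^{2-2\kappa}G_\ell(\tau/12M).\]
An exponent $n$ of $G_\ell$ satisfies $n\equiv\ell(M+1)/2\equiv M(\kappa-1)\bmod12$, and $2n\equiv\ell x^2\bmod M$ for some $x$. So the exponents of $h_\ell$ have the form $Rn'$ with $n'\equiv-ax^2\bmod M$, and they lie in $-\cI$. By Theorem \ref{duality}(2), it remains to show that $h_\ell$ is orthogonal to each $f\in\Lambda$.

Consider
\[Z=\Theta(\ell\tau)\eta(\ell\tau)\eta(\tau)^{2-2\kappa}=H(\ell\tau)\cdot\eta(\ell\tau)^{M+1}\eta(\tau)^{2-2\kappa}.\]
By \eqref{admissible} and the usual criterion for eta quotients \cite[Theorem 1.64]{On}, the eta quotient on the right has even weight and trivial character on $\Gamma_0(\ell)$. Put $U=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The matrix $\rho_u(U)$ has the eigenvectors $\sum_xe(xy/M)e_x$, with eigenvalues $e(-(4u)^{-1}y^2/M)$, the inverse being taken modulo $M$. Thus $\rho_u(T^\ell)=\rho_{u\ell}(T)$ and $\rho_u(U^{1/\ell})=\rho_{u\ell}(U)$. Since $T$ and $U$ generate $\SL_2(\Z/M)$, the form $Z$ has weight $2-\kappa$ and type $\rho_{u\ell}$ on $\Gamma_0(\ell)$.

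Let $L$ be the lattice of even vectors in $\cO[\Z/M]$, and let $L^\vee=\{w\in L:w_0\in2\cO\}$. The pairing $[v,w]=\frac12\sum v_xw_x$ on $L\times L^\vee$ is perfect and invariant under $\rho_{-u\ell}\times\rho_{u\ell}$. The coefficients of $Z$ lie in $L^\vee$, and we reduce $Z$ in $L^\vee\otimes\F$. With $\Psi$ as in Proposition \ref{reduction}, the function $P=[\Psi,\bar Z]$ lies in $\cF_2$ and is invariant under $\Gamma_0(\ell)$.

The operator $\rho_{u\ell}(S)^{-1}\rho_u(S)$ sends $(w_x)_x$ to $(w_{\ell x})_x$, up to a fourth root of unity. Powers of $\ell$ and roots of unity of $2$-power order reduce to $1$. Hence
\[P|S=[\Psi,\bar Z^S],\qquad Z^S_x=\Theta_{\ell x}(\tau/\ell)\eta(\tau/\ell)\eta(\tau)^{2-2\kappa}.\]
In both expressions we may replace each $\Psi_x$ by $\sum_nc_f(Rn)q^{n/M}$ without changing the constant term, because the added exponents have denominators not prime to $M$. So $P+P|S$ has the same constant term as
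\[\Bigl(\sum_nc_f(Rn)q^{n/M}\Bigr)\eta^{2-2\kappa}\bigl(G(\ell\tau/12M)+G(\tau/12M\ell)\bigr).\]
In the last summand, only the $\beta(n)$ with $\ell\mid n$ contribute. This constant term is therefore $\langle f,h_\ell\rangle$, and it vanishes by Lemma \ref{residue}.
\end{proof}

Put $K=\Q(\sqrt{-M})$, with class group $\mathrm{Cl}$, and let $\mathcal C$ be its ray class group modulo $12$.

\begin{Lem}\label{galois}
Suppose a prime $p\geq5$ dividing $N$ is inert in $K$. Let $C\in\mathrm{Cl}$ and $n_1\geq1$. Let $g\in A^*$ have order at least $(1-k)N/12$, and write
\[g(12\tau)\eta(12N\tau)^{2k-2}=\sum_nb(n)q^n.\]
For each $X\in\mathcal C$, there are arbitrarily large split primes $\ell',\ell''$ with $b(n_1\ell')=b(n_1\ell'')$, such that $\ell'$ has a prime factor in $X$ and $\ell''$ has one in the ideal class $XC^{240}$.
\end{Lem}
\begin{proof}
By Theorem \ref{iso}, the displayed form is holomorphic at all cusps. It has weight one, level $144N$ and character $\chi\leg{-4}{\cdot}^{k-1}$. Decompose it into eigenforms for the Hecke operators prime to $6N$. By Deligne and Serre \cite[Th\'eor\`emes 4.1, 4.6]{DS}, there are two-dimensional Artin representations $\pi_i$, with this determinant and with conductor dividing $144N$, and constants $c_i$ such that
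\[b(n_1\ell')=\sum_ic_i\operatorname{tr}\pi_i(\mathrm{Frob}_{\ell'})\qquad(\ell'\nmid6Nn_1).\]
Since $p$ divides $144N$ exactly once, inertia at $p$ acts on $\pi_i$ as $1\oplus\chi_p$. Choose $\iota$ in the inertia group with $\chi_p(\iota)=-1$, and a Frobenius element $\phi$ in the same decomposition group. Then $\pi_i(\iota)$ has eigenvalues $1,-1$ and commutes with $\pi_i(\phi)$.

Let $\sigma_0\in\mathrm{Gal}(\overline\Q/K)$ act as $C$ on the Hilbert class field, and put
\[\sigma=[[\sigma_0^{60},\phi],\phi\iota],\qquad\text{where }[x,y]=xyx^{-1}y^{-1}.\]
As $p$ is inert, both $\phi$ and $\phi\iota$ act on $\mathrm{Cl}$ by inversion. So $\sigma$ acts as $C^{240}$.

We claim that $\pi_i(\sigma)=1$ for all $i$. If $\pi_i$ is reducible or has projective image $A_4$, $S_4$ or $A_5$, then $\pi_i(\sigma_0^{60})$ is central in the image, and the claim holds. Otherwise $\pi_i$ is induced from a character of a quadratic field $K_i$. If neither $\phi$ nor $\phi\iota$ fixed $K_i$, then $\pi_i(\phi)$ would be antidiagonal and $\pi_i(\iota)$ diagonal and nonscalar, and they would not commute. So one of them fixes $K_i$. Squares and commutators also fix $K_i$, and $\pi_i$ is abelian over $K_i$. Thus one of the two commutators defining $\sigma$ is killed by $\pi_i$, proving the claim.

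Now lift $X$ to $x\in\mathrm{Gal}(\overline\Q/K)$, and apply Chebotarev's theorem to $x$ and $x\sigma$.
\end{proof}

\begin{Prop}\label{criterion}
Let $\alpha<1/2$. Suppose $M\mid N$ is prime to $6$ and
\begin{itemize}
\item[(i)] the congruences \eqref{admissible} have a solution $\ell$ prime to $6$;
\item[(ii)] $5$ splits in $K$, and some prime $p\geq7$ dividing $N$ is inert in $K$;
\item[(iii)] $\leg{24a}{M}=-1$.
\end{itemize}
If $M$ is sufficiently large in terms of $\alpha$, then $\cT$ has $2$-rank at least $M^\alpha$.
\end{Prop}
\begin{proof}
The set $\mathcal A=\{x+y\sqrt{-M}:x,y\in\Z,\ (xy,6)=1\}$ is a union of classes modulo $12$ in the ring of integers of $K$. Modulo $2$, $\beta(n)$ is one quarter of the number of its elements of norm $2n$. Choose $x$ prime to $6$ with $x^2+M$ divisible by neither $16$ nor $9$. Let $2b$ be the part of $x^2+M$ composed of $2$ and $3$, so that $2b\mid24$.

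Let $\cB=\cB^{-1}\subset\mathrm{Cl}$ be the set of classes of ideals of norm $2b$. It has at most $8$ elements. Let $C$ be the class of a prime above $5$, and put $\cB'=\cB\cup C^{240}\cB$. A principal ideal of norm less than $M/4$ is generated by a rational integer. So for large $M$, distinct ideals of norm $2b$ lie in distinct classes, and $\cB\cap C^{240}\cB=\emptyset$.

For an ideal $\mathfrak n$ prime to $6$, let $\varphi(\mathfrak n)$ be the number of ideals $\mathfrak b$ of norm $2b$ such that $\mathfrak{bn}$ has a generator in $\mathcal A$. Then $\varphi$ is a function $\mathcal C\to\{0,1\}$, invariant under conjugation and supported above $\cB$. It is nonzero by the choice of $b$. For distinct split primes $\ell=\mathfrak l\bar{\mathfrak l}$ and $\ell'=\mathfrak l'\bar{\mathfrak l}'$ not dividing $6$, unique factorization gives
\begin{equation}\label{beta}
\beta(b\ell\ell')\equiv\varphi(\mathfrak l\mathfrak l')+\varphi(\bar{\mathfrak l}\mathfrak l')\bmod2.
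\end{equation}

Admissible primes split in $K$, since $\leg{-M}{\ell}=-\leg{-\ell}{M}=-\leg{24a}{M}=1$. By (i), admissibility can be ensured by prescribing the Frobenius element in the field generated by $\sqrt{-1}$, $\sqrt3$ and the square roots of the primes dividing $M$. This field has degree $2^{\omega(M)+1}$ over $K$. By Chebotarev's theorem, at least $2^{-\omega(M)-1}|\mathrm{Cl}|$ ideal classes contain a factor of an admissible prime.

Choose such classes $C_1,\dots,C_r$ greedily, so that the $2r$ sets $C_i^{\pm1}\cB'$ are pairwise disjoint. Since $|\mathrm{Cl}[2]|\leq2^{\omega(M)}$, at most $2^{\omega(M)+8}$ classes are excluded at the start. Each choice excludes at most $2^9$ more. Siegel's bound $|\mathrm{Cl}|\geq M^{1/2-o(1)}$ therefore allows $r\geq M^\alpha$. Take $\mathfrak l_i\in C_i$ above an admissible prime $\ell_i$.

Suppose a nonempty sum $\sum_{i\in J}h_{\ell_i}$ is the reduction of some $g\in\Lambda^*$ of order at least $(1-k)N/12$, possibly $g=0$. Apply Lemma \ref{galois} with $n_1=Rb$. By \eqref{beta}, the coefficient of index $n_1\ell'$ there is congruent to
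\[\sum_{i\in J}\bigl(\varphi(\mathfrak l_i\mathfrak l')+\varphi(\bar{\mathfrak l}_i\mathfrak l')\bigr).\]
Fix $i\in J$ and $X\in\mathcal C$ with $\varphi(\mathfrak l_iX)=1$. By the disjointness of our sets, the sum is $1$ for $\mathfrak l'\in X$, and $0$ for $\mathfrak l'$ in the ideal class $XC^{240}$. This contradicts the lemma. So the $h_{\ell_i}$ are linearly independent, and Lemma \ref{rank} applies to their span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almostall}]
Call an integer $Y$-\emph{good} if it has a prime factor $p$ with $7\leq p\leq Y$ such that each reduced class modulo $120p$ contains at least four of its prime factors up to $Y$. The sum of the reciprocals of the primes in any reduced class diverges. So for each fixed $p$, the proportion of its multiples that are $Y$-good tends to $1$ as $Y\to\infty$, and hence so does the density of all $Y$-good integers. It suffices to prove the bound for all large $Y$-good conductors $N$, with $Y$ fixed.

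Given $k$, some reduced class of $M$ modulo $24$ satisfies (i). Indeed, choose $M$ modulo $8$ with $3(M+1)/2\equiv\kappa-1\bmod4$. Take $M\equiv2\bmod3$ if $3\mid\kappa-1$, and $M\equiv1\bmod3$ otherwise. Thus some reduced class modulo $120p$ satisfies (i) and (ii). Multiply the product of the prime factors of $N$ exceeding $Y$ by one prime factor up to $Y$, to obtain a divisor $M_0$ in this class.

The normalized Gauss sum $\gamma(M)=M^{-1/2}\sum_{x\in D_M}e(\nu Q(x))$ is multiplicative in $M$. It equals $\leg aM$ or $i\leg aM$, according as $M\equiv1$ or $3\bmod4$. There are three prime factors of $N/M_0$ congruent to $-1$ modulo $120p$. Two of them, $p_1$ and $p_2$, have the same value $\pm i$ of $\gamma$. Then $M_0p_1p_2\equiv M_0\bmod120p$ and $\gamma(M_0p_1p_2)=-\gamma(M_0)$. So one of $M_0$ and $M_0p_1p_2$ also satisfies (iii). As $N/M_0$ is bounded in terms of $Y$, Proposition \ref{criterion} with a slightly larger exponent completes the proof.
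\end{proof}

\section{Integrality of Reduced Modular Forms}

\noindent
We now answer the question of \cite[Section 6]{Z1} at every level that is not a prime power. That question excludes $k=1$, which makes no difference by Corollary \ref{period}.

\begin{Thm}\label{classification}
Suppose the conductor $N$ of $\chi$ is not a prime power. Then the grids for $(\chi,k,\epsilon)$ are integral for all $k$ and $\epsilon$ if and only if $N=12$. If $N\equiv1\bmod8$ is prime, some grid with $k=2$ is not integral.
\end{Thm}

We begin with two obstructions located at a supersingular point. As before, $L$ denotes the lattice of even vectors over $\cO$.

\begin{Lem}\label{weightone}
Let $p$ be an odd prime, and let $a^+$ and $a^-$ be a residue and a nonresidue modulo $p$. There do not exist two even vectors $\Psi^\pm$ of types $\bar\rho_{a^\pm}$, with entries in $\cF_1$, such that $\Psi_0^+=\Psi_0^-=1$.
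\end{Lem}
\begin{proof}
Suppose they exist. For $g\in\SL_2(\F_p)$, define the linear forms
\[\mu_g^\pm(v)=\tfrac12\bigl((\rho_{a^\pm}(g)v)_0-v_0\bigr).\]
They satisfy $\mu^\pm_{gh}=\mu_g^\pm\circ\rho_{a^\pm}(h)+\mu_h^\pm$. On $L$ we have $\mu_T^\pm=0$ and
\[\mu_S^\pm(v)=\frac{\gamma^\pm-1}2v_0+\gamma^\pm\sum_{0<x<p/2}v_x,\qquad\gamma^\pm=\frac1p\sum_xe(-a^\pm x^2/p).\]
Here $\gamma^\pm\in1+2\cO$ and $\gamma^-=-\gamma^+$. So all $\mu_g^\pm$ are integral on $L$, and we may put $\xi_g=\mu_g^+(\Psi^+)+\mu_g^-(\Psi^-)\in\cF_1$. Then $\xi_g|h=\xi_{gh}+\xi_h$.

For upper triangular $g$, the forms $\mu_g^\pm$ are the same multiple of $v_0$, so $\xi_g=0$. Hence $\xi_g$ depends only on the coset $c\in\mathbb P^1(\F_p)$ of $g$, and
\[(\xi_c+\xi_{c'})|h=\xi_{ch}+\xi_{c'h}.\]
We have $\xi_S=1+\sum_{0<x<p/2}(\Psi_x^++\Psi_x^-)$. Summing its translates under the powers of $T$ gives $\sum_c\xi_c=1$.

Take $z\in X(p)$ and $V$ as in Lemma \ref{local}, and split this sum into $V$-orbits. A free orbit contributes $h+h|g_2$, where $h=\xi_c+\xi_{cg_1}$. Being invariant under $g_1$, the function $h$ has even order at $z$, so it is regular there. The contribution thus vanishes at $z$. If $p\equiv3\bmod4$, all orbits are free, a contradiction.

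If $p\equiv1\bmod4$, there are three more orbits, namely the pairs $\{c_i,c_i'\}$ of fixed points of the $g_i$. For $i\neq l$ we have $\xi_{c_i}+\xi_{c_i'}=h+h|g_l$, where $h=\xi_{c_i}+\xi_{c_l}$. By Lemma \ref{local}(1), its value at $z$ is $y_i=r_{il}x_l$, with $r_{il}=r_{li}$. An element of order $3$ in the stabilizer of $z$ permutes the three pairs, so the $y_i$ are equal. Their sum is $1$, so each is $1$. Then $x_1=x_2=x_3\neq0$, contradicting $x_1+x_2+x_3=0$.
\end{proof}

\begin{Lem}\label{weighttwo}
Let $n>1$ be squarefree with $n\equiv\pm1\bmod8$. There is a unit $a$ modulo $n$ with the following property.

(1) If $n\equiv7\bmod8$, no even vector $\Psi$ of type $\bar\rho_a$ with entries in $\cF_2$ has $\Psi_0=1$.

(2) If $n\equiv1\bmod8$, and $P$ is an even weakly holomorphic form of weight $2$ and type $\rho_a$ with integer coefficients, then the constant term of $P_0$ is even.
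\end{Lem}
\begin{proof}
Fix a supersingular point $z\in X(n)$. Let $W$ be the space of functions on $E$ that have a pole of order at most $n$ at the origin and no other pole. It is the irreducible representation of the associated theta group \cite[Section 1]{Mu}, a central extension of $E[n]$ by $\F^\times$. The translations and the multiplications by $e(2axy/n)$ on $\F[\Z/n]$ generate, with the scalars, another such Heisenberg group, which $\bar\rho_a$ normalizes. Choose $a$ so that the two commutator pairings agree under the level structure $z$.

Square roots in $\F$ are unique, so each point has a unique lift that is inverted by $-1$, and we identify the two groups by matching these lifts. The uniqueness of the irreducible representation gives $W\cong\F[\Z/n]$. By Schur's lemma, the two actions of the quaternion subgroup of $\Aut(E)$ differ by a character, which is trivial in characteristic $2$.

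Write $n=2r+1$. The space $W$ has the basis $x^i$ ($i\leq r$), $x^iy$ ($i<r$). The automorphism $-1$ sends $y$ to $y+1$, and $V$ acts on $x$ by the translations in $\F_4$. So $L\otimes\F$ is the space of polynomials in $x$ of degree at most $r$. Its subspace $\{v_0=0\}$, being the image of $1+[-1]$, consists of the polynomials of degree less than $r$. The polynomials of degree less than $4m$ form a free $\F[V]$-module, with basis $x^3(x^4+x)^i$, $i<m$.

In case (1), $L\otimes\F$ is therefore free, so the invariant linear form $v_0$ is the sum of the $V$-translates of another linear form. Thus $\Psi_0=\sum_{g\in V}h|g$ with $h\in\cF_2$, and $\Psi_0(z)=0$ by Lemma \ref{local}(2).

In case (2), $\{v_0=0\}$ is free. Lifting a basis gives a free $\cO[V]$-submodule of $L$ with quotient $\pi:L\to\cO$, where $\pi$ reduces to $v_0$. The character of $V$ on this quotient is the unique one of largest multiplicity in $L$. It is thus fixed by $A_4$, hence trivial. So $\pi(P)$ is a $V$-invariant form of weight $2$ on $\Gamma(n)$ that reduces to $\bar P_0\in\F[j]$.

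Choose a $V$-invariant weakly holomorphic function $w$ on $\Gamma(n)$, with coefficients in $\cO$, whose reduction is $1$ at $z$ and $0$ at the other supersingular points. To find one, lift any function with these values and multiply its $V$-translates. The trace of $w\pi(P)$ from $V$ to $\SL_2(\Z/n)/\pm1$ reduces to $\bar P_0\operatorname{Tr}\bar w$, and $(\operatorname{Tr}\bar w)(z)=[A_4:V]=1$ in $\F$. On the other hand, this trace is an $\cO$-combination of the forms $j^m\partial j$, $m\geq0$, which reduce to $j^{m+1}$. Hence $\bar P_0\in j\F[j]$. As the $j^m\partial j$ have no constant term, neither has $\bar P_0$.
\end{proof}

We also need a construction at the levels $N=4M$ with $M\equiv3\bmod4$. Take $D=C_1\oplus C_1\oplus D_M$, and apply \eqref{twist2} to the first summand. The forms $f\in A$ of order at least $M$ become the holomorphic $\Aut(D_M)$-invariant forms $\tilde F$ of weight $k-3$ for $C_{-1}\oplus C_1\oplus D_M$ whose matrices $\tilde F_\gamma=(\tilde F_{x,y,\gamma})_{x,y}$ have trace zero. The Weil representation of $C_{-1}\oplus C_1$ acts on these matrices by conjugation, and $c_f(M)$ is the constant term of $\tilde F_{0,0,0}$.

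Let $\mathsf L_0$ be a positive definite even lattice with discriminant form $D_M$, containing a vector $v_0$ with $Q(v_0)$ odd. Put $\mathsf L=\{v\in\mathsf L_0:(v,v_0)\text{ even}\}$. The $2$-part of its discriminant form has order $4$, takes the value $\pm1/4$ at $v_0/2$, and is isotropic. So it is $C_{-1}\oplus C_1$. The theta series of $\mathsf L$ gives the form
\begin{equation}\label{traceless}
2\Theta_{\mathsf L}-(\operatorname{tr}\Theta_{\mathsf L})\cdot\mathrm{Id},
\end{equation}
which has trace zero, integer coefficients, and constant term $1$ in the component $(0,0,0)$. Averaging it over $\Aut(D_M)$ shows that $M\in\Omega$ for $k=3+\frac12\operatorname{rank}\mathsf L_0$.

\begin{proof}[Proof of Theorem \ref{classification}]
In the first five cases we exhibit a grid that is not integral.

\emph{Case 1: $\chi$ is odd and $N$ is not a prime power.} Fix an odd prime $p\mid N$. There are sign vectors $\epsilon^\pm$ with $\epsilon_p^\pm=\pm1$ whose entries have product $1$. By genus theory, each is the genus of a binary form of discriminant $-N$, and its theta series shows that $0\in\Omega$ for $k=1$. If both reduced forms $f_0$ were in their lattices $\Lambda$, Proposition \ref{reduction} with $M=p$ would give two vectors forbidden by Lemma \ref{weightone}.

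\emph{Case 2: $\chi$ is even, $8\mid N$ and $N>8$.} The operation \eqref{twist2} preserves $\Aut(D)$-invariance, integrality and the factors in \eqref{index}. It changes the parity of the weight, so this case follows from Case 1.

\emph{Case 3: $\chi$ is even, and $N$ is odd and not a prime $\equiv5\bmod8$.} Here $N\equiv1\bmod4$. For $k=2$ and any $\epsilon$ we have $0\in\Omega$ by Lemma \ref{complement}, since $A^*$ contains no nonzero holomorphic form. If $N\equiv1\bmod8$, Lemma \ref{weighttwo}(2) gives an $\epsilon$ with $f_0\notin\Lambda$. If $N$ has a divisor $n\equiv7\bmod8$, so do Proposition \ref{reduction} and Lemma \ref{weighttwo}(1).

Otherwise $N\equiv5\bmod8$, and no prime $p\equiv3\bmod4$ divides $N$, as $p$ or $N/p$ would be $7$ modulo $8$. So $N=RM$ with $M\equiv5\bmod8$ prime, $R\equiv1\bmod8$, $R>1$ and $(R,6)=1$. Choose $D_R$ as in Lemma \ref{weighttwo}(2), and put
\[D_M=(\Z/M,-ux^2/M),\qquad k=(M+3)/2,\qquad m=R(M^2-1)/24.\]
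Then $m\in\cI$. Lemma \ref{SS} for $A^*$ shows that $-m\notin\Omega^*$, because $-24m+MN=R$. So $m\in\Omega$. If $f\in\Lambda$ has order $m$, then $P_\gamma=\frac12\sum_xF_{\gamma,x}H_x$ defines a form of weight $2$ for $D_R$ with integer coefficients. The constant term of $P_0$ is $c_f(m)$, which is therefore even.

\emph{Case 4: $N=4M$, where $M>3$ is a prime $\equiv3\bmod4$.} Let $\vartheta$ be the theta series of weight one for $C_1\oplus C_1$ attached to $x^2+y^2$. Consider the Rankin-Cohen bracket
\[F=2M\Bigl(\frac{1-M}2\,\partial\vartheta\otimes H-\vartheta\otimes\partial H\Bigr),\]
an invariant form of weight $k=(7-M)/2$. The series $2M\partial H$, $2\partial\vartheta_{0,0}$ and $2\partial\vartheta_{1,1}$ have even coefficients, while $2\partial\vartheta_{0,1}=q^{1/4}+\cdots$ has integer coefficients. Since $(1-M)/2$ is odd, we get $m=M+(1-M^2)/6\in\Omega_{\F_2}$.

Suppose some $f\in A$ had order $m$. We have $24n-(2k-1)N=4(6n-6M+M^2)$, which equals $4$ at $n=m$. For even $n$ the last factor is $7$ modulo $12$, so $c_f(n)=0$ by Lemma \ref{SS}. Thus the components $(0,0)$ and $(1,1)$ of the vector-valued form vanish. Applying $S$ to their difference shows that the others vanish too, a contradiction. So $m\notin\Omega$, and Theorem \ref{duality}(3) applies.

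\emph{Case 5: $N=4M$, where $M\equiv3\bmod4$ is composite.} Let $k=4$, and let $D_M$ come from a positive definite binary form of discriminant $-M$. Then $M\in\Omega$ by \eqref{traceless}. Suppose this grid is integral. Then some $\tilde F$ as above, of weight one, has integer coefficients and odd constant term in $\tilde F_{0,0,0}$.

For primes $\ell\equiv1\bmod N^2$, the Hecke operators $T_\ell$ on $\Gamma(N)$ commute with $\SL_2(\Z)$. So they act componentwise on the lattice of such $\tilde F$ with integer coefficients, and they multiply constant terms by $2$. Modulo $2$, this lattice is the direct sum of the part where all $T_\ell$ are nilpotent and a part contained in the sum of their images. We may therefore take $\tilde F$ with reduction in the first part.

We claim that the off-diagonal entries of $\tilde F$ then have even coefficients. Proposition \ref{reduction} gives $\Psi_\gamma\in\cF_7$, so
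\[h_\gamma=\Psi_\gamma^2/\Delta\equiv(\tilde F_{0,1,\gamma}+\tilde F_{1,0,\gamma})(4\tau)\]
lies in $\cF_2$. These functions vanish at $\infty$ and span an $\SL_2(\Z)$-stable space. Hence $h_\gamma(M\tau)$ is a Katz cusp form of weight $2$ on $\Gamma_1(M^2)$. It has only odd exponents, so $T_2$ kills it. If it is nonzero, there is an eigenform killed by $T_2$ and by all our $T_\ell$.

By Fontaine's theorem \cite[Theorem 2.6]{Ed}, inertia at $2$ acts on the Galois representation of such an eigenform through the two fundamental characters of order $3$. The square of a suitable inertia element then has trace $1$ and fixes $\Q(e(1/N^2))$. By Chebotarev's theorem, one of our $T_\ell$ has eigenvalue $1$, a contradiction. So $h_\gamma=0$. The two off-diagonal entries have disjoint sets of exponents, and the claim follows.

Now $\det\tilde F_\gamma$ is a form of weight $2$ on $\Gamma(M)$ that reduces to $\tilde F_{0,0,\gamma}^2$. Taking square roots as in the proof of Proposition \ref{reduction}, we see that the reductions of the $\tilde F_{0,0,\gamma}$ lie in $\cF_1$ and have type $\bar\rho_{D_M}$. Fix a prime $p\mid M$. Restriction to $D_p$ gives a vector of type $\bar\rho_{D_p}$ whose component at $0$ is $1$. As $M$ is composite, both classes of $D_p$ occur among the genera of discriminant $-M$. By Lemma \ref{weightone}, the corresponding grids cannot both be integral.

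\emph{Case 6: $N=12$.} We must find a monic form for each $m\in\Omega$. The operation \eqref{twist3} carries monic forms with $3\mid m$ to monic forms with $3\nmid m$, and accounts for all orders of the latter kind. Applying \eqref{twist2} to both summands of $D_2$ preserves monic forms and shifts $m$ by $\pm6$. Together with multiplication by powers of $\Delta(12\tau)$, this reduces us to $m=0$, and to $m=3$ with $D_2=C_1\oplus C_1$. Multiplication by $E_4$ and $E_6$ reduces each of these to the two smallest possible weights.

For $m=0$ these weights are $2$ and $4$. Since $L(-1,\chi)=-2$, the Eisenstein series $f$ of weight $2$ in \cite[Lemma 4.3]{Z1} has $c_f(0)=1$ and
\begin{align*}
c_f(n)&=-\frac{s(n)}4\sum_{d\mid n}d\prod_{p=2,3}\bigl(\chi_p(d)+\epsilon_p\chi_p(n/d)\bigr)\\
&=\pm\frac{s(n)}4(2^i\pm1)(3^l\pm1)\sum_{d\mid n'}\chi(d)d,
\end{align*}
where $n=2^i3^ln'$ and $(n',6)=1$. These numbers are integers, and for odd $n$ they are even unless $n$ is a square prime to $6$. So $f$ is monic. If $\epsilon\neq(1,1)$, so is the form $E_2F-6\partial F$ of weight $4$. For $\epsilon=(1,1)$ we use the theta series of the root lattice $\mathsf D_6\oplus\mathsf A_2$ instead.

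For $m=3$ we have $k\geq4$, and $D_3$ comes from $\mathsf L_0=\mathsf A_2$ or $\mathsf E_6$. The form \eqref{traceless} is already invariant, and gives a monic form of weight $4$ or $6$, respectively. The tensor product of $\Theta_{\mathsf L_0}$ with the vector-valued form attached to the level $4$ form $\frac14\sum(x+iy)^4q^{x^2+y^2}$ is monic of weight $6$ or $8$, respectively. It remains to see that $3\notin\Omega$ for $\mathsf E_6$ and $k=4$. Applying \eqref{twist2} twice to the form of weight $4$ for $\mathsf A_2$ gives a form of order $-3$ in the dual space, so this follows from Lemma \ref{complement}.
\end{proof}

\begin{Exa}
Let $N=15$ and $\epsilon=(1,1)$. There is no cusp form of weight one, because its square would be a holomorphic differential with a zero on the genus one curve $X_0(15)$. So for $k=13$, the form
\[\frac14\Delta(15\tau)\sum_{x,y}q^{x^2+xy+4y^2}=\frac14q^{15}+\frac12q^{16}+\cdots\]
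is reduced, and $s(16)a(16)=1/2$.
\end{Exa}

Our arguments at composite level depend on congruences with forms of lower level, and they leave the following case open.

\begin{Que*}
Are there only finitely many primes $N\not\equiv1\bmod8$ at which every grid is integral?
\end{Que*}

\end{document}
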